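# Exact solution of the discretized quantum adiabatic process for free fermions and preparation of arbitrary band states at the light-cone depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Shirakawa, Seki, and Yunoki found numerically that a discretized quantum adiabatic process (DQAP) prepares the ground state of free fermions on a ring of $L$ sites as soon as causality allows, and the equivalent statement for the Ising chain was recently proved. Here we show that this phenomenon does not depend on the target. Every translation-invariant Slater determinant with a fixed number of filled bands is prepared exactly by $L/2$ uniform layers of nearest-neighbor gates. For spinless fermions, it suffices to add a staggered potential to the DQAP. The depth $L/2$ is optimal, and for the critical chain it cannot be lowered even by interacting, nonuniform gates. We then solve the original DQAP at every smaller number $M$ of periods and every dimerization. At the critical point, its optimal energy per site is $-\cot[\pi/(4M+4)]/(2M+2)$, and no local fermionic circuit of the same depth does better. There are exactly $2^M$ optimal parameter sets, as conjectured by Dreyer, Bejan, and Granet, and at criticality each has entanglement entropy $\frac13\ln M+O(1)$. Finally, we show that the optimal energy error of the imaginary-time ansatz on the infinite critical chain is of order $\sqrt M\,e^{-2\pi\sqrt{2M}}$, and hence is not exponentially small in $M$.

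## I. Introduction

Circuit depth is a scarce resource on present quantum devices. Variational algorithms [1] therefore need ansätze whose accuracy at a given depth is understood. A common choice alternates the time evolutions generated by two parts of the Hamiltonian [2,3].

Shirakawa, Seki, and Yunoki [4] studied this ansatz, which they called the DQAP, for a half-filled hopping chain. Their optimization reached the exact ground state after $M_B=\lceil (L-2)/4\rceil$ periods. For smaller $M$ they observed an energy error $\sim M^{-2}$, an entropy $\approx\frac13\ln M$, and many distinct optimal parameter sets. They also reported exponentially fast convergence of an imaginary-time version.

Much of the related work concerns the transverse-field Ising chain, which decomposes into the same two-level systems [5]. Mbeng, Fazio, and Santoro [6] bounded the energy at zero field, a case known as the ring of disagrees. Dreyer, Bejan, and Granet [7] found numerically that the critical energy error is asymptotically $\pi/(12M^2)$, and conjectured that there are $2^M$ optima. Finite-depth scaling of more general circuits was studied numerically in Ref. [8].

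Proofs have recently come from quantum signal processing. Marwaha [9] and Kol *et al.* [10] determined the optimum for the ring of disagrees. Jiang [11] proved that the Ising ground state on an even ring is reached at the light-cone depth for every field. This settles the antiperiodic case of the exact preparation seen in Ref. [4]. Ho and Hsieh [3] had also conjectured that every state reachable at any depth is reachable at the light-cone depth, but this is false [12]. For general Slater determinants, linear depth is known with site-dependent gates [13]. Uniform circuits of depth $O(L)$ are known for particular topological states [14].

In this paper, we extend these results in two directions. First, with one additional on-site generator, *all* band states are reachable by uniform gates at the light-cone depth (Theorem 1). Second, we solve the unmodified DQAP below that depth at every coupling. We obtain its energy and count its optima (Theorem 2), prove its optimality among all local fermionic circuits (Theorem 3), and derive its entropy (Theorem 4). We also determine the convergence rate in imaginary time (Theorem 5). All results are analytical.

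Section II defines the circuits and gives three lemmas. Section III treats unitary circuits, Sec. IV treats imaginary time, and Sec. V concludes. The longest proof is in Appendix A.

## II. Model and method

### A. Model

Consider a ring of $L=2N\ge4$ sites with $\hat c_{x+L}=\gamma\hat c_x$, where $\gamma=1$ for periodic (PBC) and $\gamma=-1$ for antiperiodic (APBC) boundary conditions. For $\chi>0$, let $\hat{\mathcal H}=\hat{\mathcal V}_1+\chi\hat{\mathcal V}_2$ with

$$
\hat{\mathcal V}_1=-\sum_{j=1}^{N}(\hat c_{2j-1}^\dagger\hat c_{2j}+{\rm H.c.}),\qquad
\hat{\mathcal V}_2=-\sum_{j=1}^{N}(\hat c_{2j}^\dagger\hat c_{2j+1}+{\rm H.c.}).
\tag{1}
$$

The critical chain of Ref. [4] is $\chi=1$.

With unit cells $(2j-1,2j)$, the allowed momenta form the set $\mathcal K=\{k\in[0,2\pi):e^{ikN}=\gamma\}$. At momentum $k$, the two terms act as $-\mathbf a\cdot\boldsymbol\sigma$ and $-\mathbf b\cdot\boldsymbol\sigma$, where $\mathbf a=(1,0,0)$ and $\mathbf b=(\cos k,\sin k,0)$. We write

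$$
\mathbf h=\mathbf a+\chi\mathbf b,\qquad u=\cos k,\qquad s=|\mathbf h|^2=1+\chi^2+2\chi u,\qquad \omega=\sqrt s .
\tag{2}
$$

The band energies are $\pm\omega$. A polynomial $f(u)$ is also a polynomial in $s$, and $f[s]$ denotes its value in that variable. Subscripts, as in $f_p$, denote coefficients of $u^p$.

Let $M_B$ be the number of allowed momenta in $(0,\pi)$. The closed-shell rings are those with $\pi\notin\mathcal K$. For them, $M_B=L/4$ (APBC) or $M_B=(L-2)/4$ (PBC).

### B. Circuits and variational ansatz

A *layer* is a set of gates on disjoint nearest-neighbor bonds, and the *depth* is the number of layers. The DQAP ansatz with $M$ periods is

$$
|\psi_M(\boldsymbol\theta)\rangle=\prod_{m=M}^{1}e^{-i\theta_1^{(m)}\hat{\mathcal V}_1}e^{-i\theta_2^{(m)}\hat{\mathcal V}_2}|\psi_{\rm i}\rangle ,
\tag{3}
$$

where $|\psi_{\rm i}\rangle$ is the ground state of $\hat{\mathcal V}_1$. Its depth is $2M+1$, including the layer that prepares $|\psi_{\rm i}\rangle$. The parameters are counted modulo $\pi$.

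In Theorem 1 we also allow $d$ orbitals per site. A *band state of rank $r$* is a Slater determinant that fills an $r$-dimensional subspace $F_k\subset\mathbb C^{2d}$ at each $k\in\mathcal K$. The $F_k$ are arbitrary, and no smoothness or symmetry in $k$ is assumed.

A *uniform layer* applies one single-particle unitary $U\in{\rm U}(2d)$ to all bonds $(2j-1,2j)$, or to all bonds $(2j,2j+1)$. With the odd site listed first, it acts at momentum $k$ as $U$ or as $\Lambda^{-1}U\Lambda$, respectively, where

$$
\Lambda={\rm diag}(z\,\mathbf I_d,\ \mathbf I_d),\qquad z=e^{ik}.
\tag{4}
$$

Uniform layers map band states to band states.

### C. Polynomial form of the DQAP ansatz

The state (3) has one fermion at each $k$, described by a Bloch vector $\mathbf n(k)$. This vector starts at $\mathbf a$ and is rotated by angles $-2\theta$ about $\mathbf b,\mathbf a,\mathbf b,\dots$ in turn. Write

$$
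\mathbf n=A\,\mathbf a+B\,\mathbf b+C\,\mathbf a\times\mathbf b,\qquad X=A+uB,\qquad Y=B+uA .
\tag{5}
$$

A rotation about $\mathbf a$ fixes $X$ and rotates the pair $(B,C)$ by a $k$-independent matrix. A rotation about $\mathbf b$ fixes $Y$ and rotates $(A,C)$. Normalization reads

$$
X^2+(1-u^2)(B^2+C^2)=Y^2+(1-u^2)(A^2+C^2)=1 .
\tag{6}
$$

For even $K$, let $\mathcal R_K$ be the set of real polynomial triples $(A,B,C)$ that satisfy Eq. (6), $X(\pm1)=1$, $\deg A\le K$, and $\deg B,\deg C\le K-1$. For odd $K$, exchange $A$ and $B$ in the degree bounds. The next lemma is a Bloch-vector form of quantum signal processing [15]. We prove it because we need the uniqueness statement.

**Lemma 1.** *The first $K$ rotations produce exactly the triples in $\mathcal R_K$. The parameters are unique if $X$ (for even $K$) or $Y$ (for odd $K$) has degree $K$.*

*Proof.* We have $\mathcal R_0=\{(1,0,0)\}$ and $\mathcal R_{K-1}\subset\mathcal R_K$. Since $X(\pm1)=\pm Y(\pm1)$, the $K$th rotation preserves $\mathcal R_K$. This gives one inclusion.

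For the converse, take $K$ even; the odd case follows by replacing $(A,B,X)$ with $(B,A,Y)$. Let $p=\deg X$. If $p=0$, the triple is $(1,0,0)$. Otherwise Eq. (6) gives $\max(\deg B,\deg C)=p-1$ and $X_p^2=B_{p-1}^2+C_{p-1}^2$. Exactly one rotation about $\mathbf a$ makes $B_{p-1}=X_p$ and $C_{p-1}=0$. After this rotation,

$$
A\,(X+uB)=1-B^2-(1-u^2)C^2
$$

has degree at most $2p-2$, while $X+uB$ has degree $p$. Hence $\deg A\le p-2$, and the rotated triple lies in $\mathcal R_{K-1}$.

If $p=K$, no other rotation leads into $\mathcal R_{K-1}$. The rotated triple then has $\deg B=K-1$. When $K\ge2$, this forces $\deg Y=K-1$, because Eq. (6) gives $\deg A<\deg Y$. Both claims follow by induction. ∎

### D. Interpolation method

A finite ring constrains the state only at the momenta in $\mathcal K$, whereas a circuit produces orbitals that are normalized at every real $k$. The following lemma shows that a choice of gauge reconciles the two requirements at no cost in degree.

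**Lemma 2.** *Let $F_k\subset\mathbb C^{2d}$, $k\in\mathcal K$, be any subspaces of dimension $r$. There is a $2d\times r$ matrix polynomial $\Psi(z)$ of degree at most $N-1$ such that $\Psi^\dagger\Psi=\mathbf I_r$ on the whole unit circle, and $\Psi(e^{ik})$ has range $F_k$ for every $k\in\mathcal K$.*

*Proof.* Choose an orthonormal frame $\Psi_k$ of each $F_k$. Let $\Psi(z)=\sum_{p=0}^{N-1}\Phi_pz^p$ be the polynomial with $\Psi(e^{ik})=\Psi_k$. The $\Phi_p$ are the amplitudes of Wannier orbitals on a ring cut open at one bond. The sum of their centers is

$$
\mathcal X=\sum_{p=0}^{N-1}p\ {\rm tr}\,\Phi_p^\dagger\Phi_p .
$$

The frames range over a compact manifold, so we can choose them to maximize $\mathcal X$.

Vary a single frame as $\Psi_k\to\Psi_ke^{i\eta Z}$, with $Z$ Hermitian. The polynomial with coefficients $p\Phi_p$ is $-i\partial_k\Psi$. The discrete Parseval identity on $\mathcal K$ therefore gives

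$$
\frac{d\mathcal X}{d\eta}\Big|_{\eta=0}
=\frac2N{\rm Re}\,{\rm tr}\big[(i\Psi_kZ)^\dagger(-i\partial_k\Psi)\big]
=-\frac1N{\rm tr}\big[Z\,\partial_k(\Psi^\dagger\Psi)\big].
\tag{7}
$$

This vanishes for every $Z$, so $\partial_k(\Psi^\dagger\Psi)=0$ on $\mathcal K$. Each entry of $\Psi^\dagger\Psi-\mathbf I_r$ thus has $N$ double zeros. A nonzero trigonometric polynomial of degree at most $N-1$ has at most $2N-2$ zeros, so every entry vanishes identically. ∎

Optimizing the gauge of Wannier orbitals is a familiar idea [16]. The usual objective is their spread. Here we extremize their center, and any stationary point will do.

For the unmodified DQAP, we interpolate the function $E=\mathbf h\cdot\mathbf n$, which is minus the energy of the mode $k$. Let $g=|1-\chi|$ and $(\chi-1)_+=\max(\chi-1,0)$.

**Lemma 3.** *Let $u_1,\dots,u_M\in(-1,1)$ be distinct, and suppose that*

$$
\ell(u)=\frac{1-u}{2}\prod_{j=1}^{M}\Big(\frac{u-u_j}{1+u_j}\Big)^2
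\tag{8}
$$

*is at most $1$ on $[-1,1]$. Then exactly $2^M$ parameter sets in Eq. (3) give $\mathbf n=\mathbf h/\omega$ at all the $u_j$. They share the same polynomial $E$, given by*

$$
\omega-E=\ell\,\big[\xi\,(\omega-g)+2(\chi-1)_+\big],\qquad
\xi=\frac{\omega+g}{\pi}\int_0^\infty\frac{\sqrt t\,dt}{(t+s)(t+g^2)\,\ell[-t]} .
\tag{9}
$$

The proof is in Appendix A. It combines Hermite interpolation, an integral formula for the error, and a factorization in the band energy. Jiang [11] used these three tools, with a different interpolated function, to prove existence when the $u_j$ are the zeros of a Chebyshev polynomial. Interpolating $E$ lets us treat general nodes and find all solutions.

## III. Results

### A. Exact preparation of arbitrary band states

**Theorem 1.** *For any $d$ and $r$, every band state is obtained, up to a phase, from an occupation-number state of period two by $L/2$ uniform layers. For $r=d$, fewer uniform layers reach only a set of band states of measure zero.*

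*Proof.* Suppose first that $r\le d$, and take $\Psi$ from Lemma 2. We lower its degree by the standard factorization of paraunitary polynomials [17].

Let $\Psi$ have degree at most $p\ge1$. The coefficient of $z^p$ in $\Psi^\dagger\Psi=\mathbf I_r$ gives $\Phi_0^\dagger\Phi_p=0$. The ranges of $\Phi_p$ and $\Phi_0$ are thus orthogonal, and each has dimension at most $d$. Some unitary $U^\dagger$ therefore maps them into the first and second block of $\mathbb C^d\oplus\mathbb C^d$, respectively. Then $\Lambda^{-1}U^\dagger\Psi$ is a polynomial of degree at most $p-1$, and it is again an isometry on the circle. After $N-1$ steps we obtain

$$
\Psi=U_N\Lambda U_{N-1}\Lambda\cdots\Lambda U_1\Psi_{\rm occ},
\tag{10}
$$

where $\Psi_{\rm occ}$ consists of the first $r$ coordinate vectors.

Let $J$ exchange the two blocks, so that $\Lambda=zJ\Lambda^{-1}J$. Substitute this for the first, third, and subsequent odd-numbered factors $\Lambda$ from the left, and absorb each $J$ into the adjacent unitary. Up to a power of $z$, the product becomes $U_N'(\Lambda^{-1}U_{N-1}'\Lambda)U_{N-2}'\cdots$, which consists of $N$ uniform layers. For even $N$, the rightmost layer lacks its factor $\Lambda$, but $\Lambda\Psi_{\rm occ}=z\Psi_{\rm occ}$, so inserting it changes only a phase.

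For $r>d$, apply this construction to the complements $F_k^\perp$ and start from the complementary occupation-number state.

For $r=d$, the band states form a manifold of real dimension $2d^2N$. The first layer only selects a $d$-dimensional subspace of $\mathbb C^{2d}$, which takes $2d^2$ parameters. In each later layer, a right factor in ${\rm U}(d)\times{\rm U}(d)$ can be moved into the preceding layer, which again leaves $2d^2$ parameters. Fewer than $N$ layers therefore reach a null set. ∎

The theorem covers any set of filled bands of any number-conserving quadratic Hamiltonian of period two, whatever the range of its hopping. It also shows that uniform layers beyond the first $L/2$ produce no new states.

For spinless fermions ($d=r=1$), decompose each gate into Euler rotations about $\sigma^z$, $\sigma^x$, and $\sigma^z$. The $\sigma^z$ rotations commute with $\Lambda$ and are generated by the staggered potential $\hat{\mathcal V}_0=\sum_x(-1)^x\hat c_x^\dagger\hat c_x$. Every band state thus has the form

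$$
\prod_{m=N}^{1}e^{-i\phi_m\hat{\mathcal V}_0}e^{-i\theta_m\hat{\mathcal V}_{p_m}}\,|1010\cdots10\rangle ,
\tag{11}
$$

where $p_m$ alternates between $1$ and $2$. The $L$ parameters equal the dimension of the state manifold. The saturation property proposed in Ref. [3], which fails for two generators [12], therefore holds once single-site phase gates are added.

### B. Variational energy and optimal parameters

We now return to the unmodified ansatz (3).

**Theorem 2.** *Let $\chi>0$ and $1\le M\le M_B$. The energy has exactly $2^M$ minimizing parameter sets. For $M=M_B$, each fills the lower band at every allowed $k\neq\pi$, and so gives the exact ground state of a closed-shell ring. For $M<M_B$, the minimum energy per site is*

$$
\varepsilon_M(\chi)=-\frac{1}{2(M+1)}\Bigg[1+\sum_{j=1}^{M}\sqrt{1+\chi^2+2\chi\cos\frac{\pi j}{M+1}}\;\Bigg].
\tag{12}
$$

*In particular,*

$$
\varepsilon_M(1)=-\frac{1}{2M+2}\cot\frac{\pi}{4M+4}.
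\tag{13}
$$

*Proof.* The energy per site is $-\frac1{2N}\sum_{k\in\mathcal K}E(\cos k)$. By Lemma 1, $E=X+\chi Y$ has degree at most $2M+1$, and $E(\pm1)=1\pm\chi$. For $|u|<1$ we have $E\le\omega$, with equality exactly when $\mathbf n=\mathbf h/\omega$.

Let $M=M_B$, and take the $u_j$ to be the cosines of the allowed momenta in $(0,\pi)$. The polynomial (8) is then as follows.

| Ring | $\ell(\cos k)$ |
|---|---|
| APBC, $N=2M$ | $\sin^2(k/2)\cos^2(Nk/2)$ |
| PBC, $N=2M+1$ | $\sin^2(Nk/2)$ |
| APBC, $N=2M+1$ | $\sin^2(k/2)\cos^2(Nk/2)/[N\cos(k/2)]^2$ |
| PBC, $N=2M+2$ | $\sin^2(Nk/2)/[N\cos(k/2)]^2$ |

Indeed, each entry has degree $2M+1$ in $u$, has the required zeros, and equals $1$ at $k=\pi$. Each is at most $1$, using $|\sin Ny|\le N|\sin y|$ with $y=(\pi-k)/2$ in the last two rows. Lemma 3 gives the claim.

Let $M<M_B$, so that $N\ge2M+2$. A trigonometric polynomial of degree at most $2M+1$ has the same mean on every equally spaced grid of at least $2M+2$ points. We may therefore use the grid $k=\pi j/(M+1)$, and the energy per site equals

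$$
-\frac{1}{2(M+1)}\Big[1+\sum_{j=1}^ME(u_j)\Big],\qquad u_j=\cos\frac{\pi j}{M+1}.
$$

This is at least $\varepsilon_M(\chi)$, with equality exactly when $\mathbf n=\mathbf h/\omega$ at all the $u_j$. These are the nodes of the last row of the table, so Lemma 3 gives exactly $2^M$ minimizers. At $\chi=1$ the square roots equal $2\cos[\pi j/(2M+2)]$, and summing them gives Eq. (13). ∎

The change of grid is the momentum-space form of the boundary-condition argument of Ref. [6]. The existence statement for the first row of the table is the theorem of Ref. [11].

Let $\varepsilon_\infty$ be the ground-state energy per site of the infinite chain. Equation (12) is the trapezoidal rule for $\varepsilon_\infty$, except that $\omega(\pi)=|1-\chi|$ is replaced by $1-\chi$. For $\chi\ne1$, $\omega(k)$ is analytic and bounded in the strip $|{\rm Im}\,k|<|\ln\chi|$. Together with Eq. (13), this gives

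$$
\varepsilon_M-\varepsilon_\infty=
\begin{cases}
O(\chi^{2M}), & \chi<1,\\[2pt]
\dfrac{\pi}{24(M+1)^2}+O(M^{-4}), & \chi=1,\\[8pt]
\dfrac{\chi-1}{2(M+1)}+O(\chi^{-2M}), & \chi>1 .
\end{cases}
\tag{14}
$$

The middle line is the $M^{-2}$ law of Ref. [4], now with its coefficient. The corresponding Ising circuit has energy per spin $2\varepsilon_M$. Theorem 2 thus proves the three regimes, the constant $\pi/12$, and the $2^M$-fold degeneracy reported in Ref. [7]. The limit $\chi\to\infty$ of $\varepsilon_M/\chi$ recovers the ring of disagrees [9,10].

### C. Comparison with general local circuits

By a *local circuit* we mean layers of arbitrary nearest-neighbor gates that preserve fermion parity, applied to a product state with definite parity on each site. The gates may be interacting and site dependent. They may change the particle number and act on ancillas attached to the sites. A bound for general symmetric circuits on the ring of disagrees was given in Ref. [18].

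**Theorem 3.** *Every local circuit of depth $D\le L/2-1$ satisfies*

$$
\frac{\langle\hat{\mathcal H}\rangle}{L}\ \ge\ -\frac{1}{2(D+1)}\sum_{j=0}^{D}\omega(k_j),\qquad k_j=\pi+\frac{2\pi j}{D+1}.
\tag{15}
$$

*Proof.* Repeat the circuit and its initial state periodically along the infinite chain. The backward light cone of a bond contains at most $2D+2\le L$ sites, so no bond energy changes.

On the infinite chain, let $\Gamma_{xy}=\langle\hat c_y^\dagger\hat c_x\rangle$. In the Heisenberg picture, $\hat c_x$ is an odd operator supported in $[x-D,x+D]$. Hence $\Gamma_{xy}=0$ for $|x-y|>2D$. Average $\Gamma$ over the $N$ translations by whole cells. This preserves its range, the energy per site, and the inequality $0\le\Gamma\le1$.

The averaged matrix has a $2\times2$ symbol with $0\le\Gamma(k)\le1$. Therefore

$$
e(k)=-{\rm tr}[\mathbf h\cdot\boldsymbol\sigma\,\Gamma(k)]\ge-\omega(k).
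$$

The $p$th Fourier coefficient of $e$ involves only entries $\Gamma_{xy}$ with $|x-y|\ge2|p|-1$, so $e$ has degree at most $D$. The energy per site is half the mean of $e$, and this mean equals the average over the $D+1$ points $k_j$. ∎

For $D=2M+1$ and $\chi\le1$, the right side of Eq. (15) equals $\varepsilon_M(\chi)$. Thus **for $M<M_B$, the DQAP has the lowest energy of all local circuits of its depth**. For $\chi>1$, the right side equals $\chi\,\varepsilon_M(1/\chi)$, which the DQAP attains after $\hat{\mathcal V}_1$ and $\hat{\mathcal V}_2$ are exchanged in Eq. (3) and in the initial state.

At $\chi=1$ and any $D$, the right side is $-\cot[\pi/(2D+2)]/(D+1)>-2/\pi$. The closed-shell ground state has energy per site $-2/[L\sin(\pi/L)]<-2/\pi$. Combined with Theorem 1, this shows that **the minimal depth of the critical ground state is exactly $L/2$**. The DQAP attains this depth under PBC and uses one more layer under APBC.

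### D. Entanglement entropy

**Theorem 4.** *Let $\chi=1$ and $1\le M<M_B$. Let $\mathbb A=\{1,\dots,L_A\}$, where $L_A$ is even and $4M\le\min(L_A,L-L_A)$. For each of the $2^M$ optimal states, $|S_{\mathbb A}-\frac13\ln M|$ is bounded by an absolute constant.*

*Proof.* Keep only the gates that cross one of the two cuts and the gates in their past. The other gates amount to unitaries within $\mathbb A$ and within its complement, and do not affect $S_{\mathbb A}$. The retained gates extend $2M$ sites to each side of each cut, so the two groups are disjoint. Hence $S_{\mathbb A}$ is independent of $L$, $L_A$, and $\gamma$, as observed in Ref. [4]. We may take an infinite chain and $L_A=4M$.

Let $P$ and $P_0$ project onto the occupied orbitals of the optimal state and of the exact ground state, and let $\Pi$ project onto $\mathbb A$. The entropy is the sum of the binary entropies of the eigenvalues $\nu$ of $\Pi P\Pi$ [19]. The singular values of $\Pi P(1-\Pi)$ are $\sigma=\sqrt{\nu(1-\nu)}$.

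As a function of $\sigma=1/(2\cosh y)$, the binary entropy has derivative $2y/\sinh y\le2$. Mirsky's inequality [20] states that $\sum_i|\sigma_i(T)-\sigma_i(T')|\le\|T-T'\|_1$, where $\|\cdot\|_1$ is the trace norm. It follows that

$$
|S_{\mathbb A}-S_{\mathbb A}^{\rm exact}|\le2\,\|\Pi(P-P_0)\|_1 .
\tag{16}
$$

Jin and Korepin [21] showed that $S^{\rm exact}_{\mathbb A}=\frac13\ln L_A+O(1)$ for the infinite half-filled chain. It remains to bound the trace norm uniformly in $M$.

Put $m=M+1$. By Eq. (9), the symbol $\delta(k)$ of $P-P_0$ satisfies $\|\delta\|^2=\frac12(1-E/\omega)=\frac12\xi\ell$. The last row of the table gives $\ell\le(m\omega)^{-2}$. The smallest node in the variable $s$ is $s_*=4\sin^2(\pi/2m)$, and Eq. (8) gives $\ell[-t]\ge1+t/s_*$. Hence

$$
\xi\le\frac{1}{\pi\omega}\int_0^\infty\frac{dt}{\sqrt t\,(1+t/s_*)}=\frac{\sqrt{s_*}}{\omega}\le\frac{\pi}{m\omega}.
$$

Divide $[0,2\pi]$ into $2m$ intervals of length $\pi/m$. On the two intervals at distance $\pi j/m$ from $k=\pi$, we have $m\omega\ge2j$. There, $\|\delta\|\le j^{-3/2}$ for $j\ge1$, and $\|\delta\|\le1$ for $j=0$.

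An interval $I$ with midpoint $k_0$ contributes to $\Pi(P-P_0)$ the operator

$$
f\mapsto\Big(\int_Ie^{ikp}\,\delta(k)f(k)\,\frac{dk}{2\pi}\Big)_{p=1}^{2M}.
$$

As in standard trace-norm estimates [22], we expand $e^{i(k-k_0)p}$ in its Taylor series. Since $|(k-k_0)p|\le\pi$, the $q$th term has rank at most two and norm at most $(2M/2m)^{1/2}(\pi^q/q!)\sup_I\|\delta\|$. Summing over $q$ and over the intervals gives

$$
\|\Pi(P-P_0)\|_1\le4e^\pi\Big(1+\sum_{j\ge1}j^{-3/2}\Big),
$$

which does not depend on $M$. ∎

## IV. Imaginary-time evolution: rate of convergence

We now set $\chi=1$ and replace each $i\theta$ in Eq. (3) by a real parameter $\tau$, as in Refs. [4,23]. Let $\Delta_M$ be the infimum, over these parameters, of the energy error per site of the normalized state on the infinite chain.

**Theorem 5.** *There are constants $c,c'>0$ such that, for all $M\ge1$,*

$$
c\,\sqrt M\,e^{-2\pi\sqrt{2M}}\ \le\ \Delta_M\ \le\ c'\sqrt M\,e^{-2\pi\sqrt{2M}} .
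\tag{17}
$$

The proof reduces the problem to rational approximation, which has also been used to study Gaussian matrix product states [24].

*Proof.* Let $K=2M$, $a=\mathbf a\cdot\boldsymbol\sigma$, $b=\mathbf b\cdot\boldsymbol\sigma$, and $h=a+b$. The initial orbital $v$ satisfies $av=v$. Since $ha=bh$ and $hb=ah$, we have

$$
(1+b)v=hv,\quad(1+b)hv=2hv,\quad(1+a)v=2v,\quad(1+a)hv=h^2v .
$$

The $j$th gate is proportional to $1+w_j(1+b)$ for odd $j$ and to $1+w_j(1+a)$ for even $j$, where $w_j=(e^{2\tau_j}-1)/2$. Because $h^2=\omega^2$ is a scalar, the final orbital is proportional to $Q(h)v$. Here $Q=q_K+q_{K-1}$ and

$$
q_j(y)=w_jy\,q_{j-1}(y)+(1+2w_j)\,q_{j-2}(y),\qquad q_0=1,\quad q_{-1}=0 .
\tag{18}
$$

For $0\le k<\pi$, the angle between $\mathbf a$ and $\mathbf h$ is $k/2$. The energy error per site is therefore

$$
\frac1\pi\int_0^\pi\frac{\omega\rho^2}{1+\rho^2}\,dk,\qquad
\rho=\tan\frac k4\ \frac{Q(-\omega)}{Q(\omega)},\qquad\omega=2\cos\frac k2 .
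\tag{19}
$$

*Lower bound.* We follow Newman's method [25]. Let $\zeta_i$ be the at most $K$ zeros of $Q$. For $y>0$,

$$
\Big|\frac{Q(-y)}{Q(y)}\Big|\ge\prod_i\frac{\big|y-|\zeta_i|\big|}{y+|\zeta_i|}\equiv e^{-\lambda(y)} .
$$

Since $\int_0^\infty\ln\big|\frac{y+1}{y-1}\big|\frac{dy}{y}=\frac{\pi^2}{2}$, we have $\int_0^\infty\lambda\,dy/y\le K\pi^2/2$.

For $\omega\le1$, we have $\tan^2(k/4)\ge1/3$ and $|dk/d\omega|\ge1$. In this range, $\rho^2/(1+\rho^2)\ge e^{-2\lambda}/4$. By Jensen's inequality, Eq. (19) is at least

$$
\frac1{4\pi}\int_{e^{-T}}^1y^2e^{-2\lambda(y)}\frac{dy}{y}\ \ge\ \frac{T}{4\pi}\,e^{-T-K\pi^2/T}
$$

for any $T>0$. Taking $T=\pi\sqrt K$ gives the lower bound.

*Upper bound.* We first show that any $Q(y)=\prod_{i=1}^K(y+y_i)$ with $y_i>0$ is realized. By the Routh–Hurwitz criterion [26], the ratio of its even part to its odd part is a continued fraction $\alpha_Ky+1/(\alpha_{K-1}y+\cdots+1/(\alpha_1y))$ with all $\alpha_j>0$. Equation (18) reads

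$$
\frac{q_K}{q_{K-1}}=w_Ky+\frac{1+2w_K}{q_{K-1}/q_{K-2}} .
$$

Choose $w_K=\alpha_K$. The required value of $q_{K-1}/q_{K-2}$ is then a positive multiple of the remaining continued fraction, which is again of the same type. Induction yields positive $w_j$, and hence positive $\tau_j$. This suffices because $\rho$ depends only on the ratio of the two parts.

Ganelius's lemma [27] provides an absolute constant $C_0$ and, for every $K$, points $x_i\in(0,1]$ such that

$$
\max_{0\le x\le1}\ x\prod_{i=1}^K\Big|\frac{x-x_i}{x+x_i}\Big|\le C_0e^{-\pi\sqrt K}.
$$

Take $y_i=2x_i$ and $x=\omega/2$. Then Eq. (19) is at most

$$
\frac4\pi\int_0^1\min\Big\{x,\ \frac{C_0^2e^{-2\pi\sqrt K}}{x}\Big\}\frac{dx}{\sqrt{1-x^2}}=O\big(\sqrt K\,e^{-2\pi\sqrt K}\big),
$$

which is the upper bound. ∎

Imaginary time thus improves greatly on the unitary $M^{-2}$ law. However, the exponential convergence inferred in Ref. [4] from finite rings with $M\le3$ does not persist in the thermodynamic limit.

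## V. Summary and discussion

We have shown that $L/2$ uniform layers prepare every band state, and that this is the exact circuit depth of the critical ground state. Below that depth, the DQAP has the closed-form optimal energy (12) and exactly $2^M$ optima. At criticality it has the lowest energy of any local circuit of its depth, and its entropy is $\frac13\ln M+O(1)$. Its imaginary-time counterpart converges as the exponential of $-\sqrt M$, at the rate given in Eq. (17).

Some questions remain. The DQAP parameters follow from polynomial root finding and Lemma 1, but the gates in Theorem 1 require a stationary point of $\mathcal X$, and we have not bounded the time needed to find one. Theorem 1 does not cover paired states. Theorem 3 assumes parity-preserving gates, so it does not apply to qubit circuits that break this symmetry after a Jordan–Wigner transformation. Interacting target Hamiltonians lie outside the present method.

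## Appendix A: Proof of Lemma 3

*Step 1: The polynomial $E$ is forced.* By Lemma 1,

$$
E=(1+\chi u)A+(u+\chi)B
\tag{A1}
$$

has degree at most $2M+1$, and $E(\pm1)=1\pm\chi$. Since $E\le\omega$ on $[-1,1]$, the condition $E(u_j)=\omega(u_j)$ also forces the derivatives to agree at $u_j$. These $2M+2$ conditions determine $E$ uniquely. From now on, $E$ denotes this Hermite interpolant.

The node polynomial is $\Omega[s]=(s-g^2)\,\ell[s]$. The error in interpolating $1/(s+t)$ at these nodes is $\Omega[s]/\{\Omega[-t](s+t)\}$. Insert this into

$$
\sqrt s=\frac1\pi\int_0^\infty\Big(1-\frac{t}{s+t}\Big)\frac{dt}{\sqrt t}.
$$

The error in interpolating $\sqrt s$ is then $\ell\,\xi\,(\omega-g)$. To change the value at $u=-1$ from $g$ to $1-\chi$, subtract $2(\chi-1)_+\ell$ from the interpolant. This proves Eq. (9) for all $s>0$, and also for $s=0$ when $g>0$.

*Step 2: Signs.* By Eq. (8), $\ell>1$ for $u<-1$, and $\ell<0$ for $u>1$. Replacing $\ell[-t]$ by $1$ in Eq. (9) would give $\xi=1$. Hence $0<\xi<1$. Define the polynomial

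$$
R=\frac{s-E^2}{1-u^2}.
$$

We claim that $R$ is positive on the real line, apart from zeros of order exactly two at the $u_j$.

- For $u>1$, Eq. (9) gives $E>\omega$. The bracket in Eq. (9) is positive and increasing in $s$ there, so $E$ has degree exactly $2M+1$, with $E_{2M+1}>0$.
- For $-1<u\le1$, the hypothesis $\ell\le1$ gives $-\omega<1-\chi\le E\le\omega$. The difference $\omega-E$ has the same zeros as $\ell$, with the same multiplicities.
- For $0\le s<g^2$, Eq. (9) gives $E>\omega$ if $\chi<1$, and $E<-g$ if $\chi>1$.
- For $s<0$, both $s-E^2$ and $1-u^2$ are negative.
- At $u=-1$, the zero of $s-E^2$ is simple. For $\chi<1$, this follows from Eq. (9). For $\chi>1$, it follows from $\omega+E\ge\omega-g$ on $(-1,1]$. For $\chi=1$, it follows from $s-E^2=s+O(s^2)$.

These cases prove the claim. They also show that $E[0]$ has the sign of $1-\chi$.

*Step 3: The nonreal zeros of $R$ are simple.* Let a prime denote $d/ds$. The function $E/\sqrt s$ equals $1$ at the $M+1$ points $u_1,\dots,u_M,1$, and is stationary at each $u_j$. By Rolle's theorem, $2sE'-E$ has at least $2M$ distinct real zeros. It is a real polynomial of degree $2M+1$, so all its zeros are real.

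At a multiple zero of $s-E^2$, we have $E^2=s$ and $2EE'=1$, and hence $2sE'-E=0$. Such a zero is therefore real. Since $\deg R=4M$, the zeros of $R$ are the $M$ double nodes and $M$ conjugate pairs of simple nonreal zeros.

*Step 4: There are at most $2^M$ triples.* Put $W=B-\chi A$. Resolving $\mathbf n$ along and across $\mathbf h$ gives the polynomial identity

$$
s\,|\mathbf n|^2=E^2+(1-u^2)(W^2+sC^2).
\tag{A2}
$$

Normalization is thus equivalent to $R=W^2+sC^2$. In terms of the real polynomial $G(y)=W[-y^2]+y\,C[-y^2]$, it reads

$$
G(y)\,G(-y)=R[-y^2].
\tag{A3}
$$

The right side has double zeros at $\pm i\omega(u_j)$, and $M$ quadruples $\{\pm y,\pm\bar y\}$ of simple zeros lying off both axes. A real solution $G$ contains each of $\pm i\omega(u_j)$ once, and one of the two conjugate pairs from each quadruple. Every such choice gives a solution. Up to sign, there are therefore exactly $2^M$ solutions. Each has degree $4M$ and no real zero, so $\deg W=2M$ and $\deg C\le2M-1$.

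For a triple in $\mathcal R_{2M}$, Eq. (A1) gives $W_{2M}=-\chi A_{2M}=-E_{2M+1}<0$. Hence $G<0$ on the real line, which fixes the sign. The triple is recovered from

$$
A=\frac{E-(u+\chi)W}{s},\qquad B=W+\chi A .
\tag{A4}
$$

*Step 5: All $2^M$ triples occur.* Take any solution of Eq. (A3) with $G<0$. At $s=0$, we have $u+\chi=(\chi^2-1)/(2\chi)$ and

$$
E^2=(u^2-1)W^2=(u+\chi)^2W^2 .
$$

Also, $W[0]=G(0)<0$, and $E[0]$ has the sign of $1-\chi$. Thus $E=(u+\chi)W$ at $s=0$, and Eq. (A4) defines polynomials. They satisfy Eq. (A1), and they satisfy Eq. (6) by Eq. (A2).

The leading terms of $R=W^2+sC^2$ give $W_{2M}=-E_{2M+1}$. It follows that $A_{2M}=E_{2M+1}/\chi\ne0$ and $\deg B\le2M-1$.

The relation $E(\pm1)=(1\pm\chi)X(\pm1)$ gives $X(\pm1)=1$, except when $\chi=1$ and $u=-1$. In that case, $X(-1)=-W[0]>0$ and $X(-1)^2=1$, with the same conclusion. The triple therefore lies in $\mathcal R_{2M}$.

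Finally, $\deg A=2M$ and $\deg B<\deg X$ imply $\deg X=2M$. By Lemma 1, each of the $2^M$ triples comes from exactly one parameter set. ∎
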